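\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Algebraic cohomology of Galois gerbes beyond the central case}
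\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local or global field of any characteristic, and let $\cE$ be a Galois gerbe over $F$ whose band is pro-algebraic of multiplicative type.
We prove that the rigid gerbe of Kaletha and Dillery is projective among such gerbes.
In particular it always maps to $\cE$, so Kang's formulas for abelianized central cohomology hold unconditionally.
We then remove the centrality condition.
For a reductive group $G$, we express the whole of $H^1_{\ab}(\cE,G)$ in terms of affine actions of finite groups on cosets in Tate--Nakayama groups.
For connected $G$ and classes whose Newton homomorphism factors through a torus, we compute these actions from the root datum and quadratic norm residue symbols.
This covers every class when the band is a pro-torus, as it is for Kottwitz's global set $B(G)$.
\end{abstract}

\maketitle
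\tableofcontents

\section{Introduction}

Let $F$ be a local or global field of arbitrary characteristic, with algebraic closure $\bar F$, separable closure $F_s\subseteq\bar F$, and Galois group $\Gamma$.
Let $\cE$ be a Galois gerbe over $F$ whose band $D$ is a pro-algebraic group of multiplicative type.
In characteristic zero, $\cE$ is an extension of $\Gamma$ by $D(\bar F)$; Section~\ref{s:gerbes} gives a definition valid in all characteristics.
For a reductive $F$-group $G$ we study the algebraic cohomology set
\[
H^1(\cE,G).
\]
A cocycle restricts on the band to a \emph{Newton homomorphism} $\nu\colon D_{\bar F}\to G_{\bar F}$.
The classes for which $\nu$ factors through a central $F$-subgroup $Z$ form the subset $H^1(\cE,Z\to G)$.

For Kottwitz's gerbe, $H^1(\cE,G)$ is the set $B(G)$ of \cite{Kot14}.
For the rigid gerbe $\cE^{\rig}$ of Kaletha \cite{Kal16,Kal18} and Dillery \cite{Dil23,Dil21}, the central classes parametrize rigid inner twists, and non-central classes enter the extended local Langlands correspondence of \cite{DS24}.
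In Section~\ref{s:types} we extend the usual abelianization of central classes to a surjection
$\ab\colon H^1(\cE,G)\to H^1_{\ab}(\cE,G)$.
It is bijective unless $F$ is $\R$ or a number field with a real place.

Our formulas use the following groups.
Let $\Lambda\subseteq\tilde\Lambda$ be modules on which $\Gamma$ acts through a finite quotient, and set
\[
\cY(\Lambda,\tilde\Lambda)\coloneqq
\varinjlim_{E}\frac{\tilde\Lambda^{N_{E/F}}}{I_\Gamma\Lambda}\quad\text{($F$ local)},
\qquad
\cY(\Lambda,\tilde\Lambda)\coloneqq
\varinjlim_{(E,S)}\frac{\tilde\Lambda[S_E,\dot S_E]_0^{N_{E/F}}}{I_\Gamma(\Lambda[S_E]_0)}\quad\text{($F$ global)}.
\]
Here $E/F$ is a large finite Galois extension, the superscript denotes the kernel of the norm, and $I_\Gamma$ is the augmentation ideal.
The global notation is recalled in Section~\ref{s:rigid}.
Let $V$ be the set of places of $F$ if $F$ is global, and a single point if $F$ is local.
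For each $v\in V$ there is a reduction map $\red_v\colon\cY(\Lambda,\tilde\Lambda)\to\tilde\Lambda/\Lambda$.

Let $P$ be the band of $\cE^{\rig}$.
An $F$-homomorphism $\phi\colon P\to D$ is determined by coordinates $\phi_v\in\Hom(X^*(D),\Q/\Z)$, $v\in V$.
For connected $G$ and central $Z$, let $\tilde\pi_1(G,Z)$ be the direct limit of $\pi_1(G/A)$ over the finite subgroups $A\subseteq Z$.
Then $\tilde\pi_1(G,Z)/\pi_1(G)=\Hom(X^*(Z),\Q/\Z)$.
For $\lambda\in\Hom_F(P,Z)$ we write
\[
\cY(Z\to G)\coloneqq\cY\bigl(\pi_1(G),\tilde\pi_1(G,Z)\bigr),\qquad
\cY(Z\to G)_\lambda\coloneqq\{y\mid\red_v(y)=\lambda_v\text{ for all }v\}.
\]

Suppose that $F$ has characteristic zero and that there is a morphism $\cE^{\rig}\to\cE$, with band map $\phi$.
Under these assumptions, Kang \cite[Theorems~1.1 and~1.2]{Kan26} proves that
\begin{equation}\label{e:central}
H^1_{\ab}(\cE,Z\to G)\isoto
\cY(Z\to G)\underset{\Hom_F(P,Z)}{\times}\Hom_F(D,Z)
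=\coprod_{\nu\in\Hom_F(D,Z)}\cY(Z\to G)_{\nu\circ\phi}.
\end{equation}
The morphism is known to exist when $D$ is of finite type \cite[Corollary~2.5]{Kan26} and for particular gerbes such as Kottwitz's \cite{KT23}.
We remove the assumption that it exists, the restriction on the characteristic, and the restriction to central classes.

\begin{theorem}[Theorem~\ref{t:projective} and Corollary~\ref{c:central}]\label{t:A}
Every Galois gerbe $\cE$ over $F$ receives a morphism from $\cE^{\rig}$.
More precisely, if $\cE\to\cE'$ is faithfully flat on the bands, then every morphism $\cE^{\rig}\to\cE'$ lifts to $\cE$.
Consequently, \eqref{e:central} holds for every Galois gerbe over every local or global field.
\end{theorem}

Over a global field, the finite type quotients of $D$ usually have infinite $H^1$, so compactness does not allow one to pass to the limit.
We show instead that the obstruction lies in $\Ext^1_\Gamma(X^*(D),K)$ for a single module $K$, and that $K$ is injective.

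To treat all classes, we attach to each class a \emph{type} $t$.
It consists of $\nu$ and of the cocycle taken modulo the connected centralizer of $\nu$.
If the centralizer is connected, the type amounts to the conjugacy class of $\nu$.

\begin{theorem}[Theorem~\ref{t:general}]\label{t:B}
Let $G$ be a smooth affine $F$-group with reductive identity component.
To each type $t$ one can attach a quasi-split $F$-form $M_t$ of the connected centralizer of $\nu$, a homomorphism $\lambda_t\colon P\to Z(M_t)$, and a finite group $\Omega_t$ acting by affine maps on $\cY(Z(M_t)\to M_t)_{\lambda_t}$, so that there is a bijection
\[
H^1_{\ab}(\cE,G)\isoto\coprod_t\cY(Z(M_t)\to M_t)_{\lambda_t}\big/\Omega_t,
\]
where $t$ runs over the types up to conjugacy.
\end{theorem}

Now let $G$ be connected, and call a class \emph{toral} if $\nu$ factors through a torus of $G_{\bar F}$.
For toral classes we compute every term of this formula.
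Let $G^*$ be the quasi-split inner form of $G$, with Borel pair $(B,T)$, roots $\Phi\supseteq\Phi^+$, Weyl group $W$, and $Y\coloneqq X_*(T)$.
Realize $G$ as a rigid inner twist of $G^*$ with band map $\zeta\colon P\to Z(G^*)\subseteq T$.

For $\nu\colon D_{\bar F}\to T_{\bar F}$, let $\Phi_\nu$ be the set of roots that are trivial on $\nu$, and let $\Phi_\nu^+\coloneqq\Phi_\nu\cap\Phi^+$.
A \emph{Newton datum} is a pair $t=(\nu,w)$, with $w\in Z^1(\Gamma,W)$, such that each $\sigma_t\coloneqq w_\sigma\sigma\in W\rtimes\Gamma$ fixes $\nu$ and preserves $\Phi_\nu^+$.
An \emph{isomorphism} from $t$ to $t'=(\nu',w')$ is an element $\omega\in W$ such that
\[
\omega\nu=\nu',\qquad\omega\Phi_\nu^+=\Phi_{\nu'}^+,\qquad\omega\sigma_t\omega^{-1}=\sigma_{t'}\quad(\sigma\in\Gamma).
\]
Let $\Omega_t$ be the automorphism group of $t$.
We let $\Gamma$ act through $\sigma\mapsto\sigma_t$ on $\Phi$ and on
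\[
\Lambda_t\coloneqq Y/\Z\Phi_\nu^\vee,\qquad
\tilde\Lambda_t\coloneqq\{y\in Y\otimes\Q\mid\langle\alpha,y\rangle\in\Z\text{ for }\alpha\in\Phi_\nu\}/\Z\Phi_\nu^\vee.
\]

A root $\alpha$ is \emph{symmetric} if $-\alpha$ lies in its $\Gamma$-orbit.
The fields of definition of $\alpha$ and $\{\pm\alpha\}$ then form a quadratic extension $F_\alpha/F_{\pm\alpha}$.
For $q\in F_{\pm\alpha}^\times$ we define $\{\alpha,q\}\in\cY(\Lambda_t,\tilde\Lambda_t)$ as follows.
If $F$ is local, it is $0$ when $q$ is a norm from $F_\alpha$, and the class of $\alpha^\vee$ otherwise.
If $F$ is global, let $x_1,\dots,x_{2k}$ be the places of $F_{\pm\alpha}$ at which $q$ is not a local norm, choose places $\tilde x_i$ of $E$ above them, and take the class of $\sum_i(-1)^i\alpha^\vee[\tilde x_i]$.

Choose $a$-data as in \cite{LS87}, that is, elements $a_\alpha\in F_s^\times$ with $a_{-\alpha}=-a_\alpha$ and $a_{\sigma_t\alpha}=\sigma(a_\alpha)$.
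For $\omega\in\Omega_t$ set
\begin{equation}\label{e:epsilon}
\epsilon_t(\omega)\coloneqq\sum_\alpha\{\alpha,\,a_{\omega^{-1}\alpha}/a_\alpha\},
\end{equation}
where $\alpha$ runs over representatives of the $\Gamma$-orbits of symmetric roots.

\begin{theorem}[Theorem~\ref{t:toral}]\label{t:C}
Let $\cE$ be any Galois gerbe over $F$, and let $\phi$ be the band map of a morphism $\cE^{\rig}\to\cE$.
There is a bijection
\begin{equation}\label{e:main}
H^1_{\ab}(\cE,G)_{\mathrm{toral}}\isoto
\coprod_{t=(\nu,w)}
\bigl\{y\in\cY(\Lambda_t,\tilde\Lambda_t)\bigm|\red_v(y)=\phi_v\circ\nu^*+\zeta_v\text{ for all }v\bigr\}\big/\Omega_t.
\end{equation}
Here $t$ runs over the Newton data up to isomorphism, the equalities are taken in $Y\otimes\Q/\Z$, and $\omega\in\Omega_t$ acts by $y\mapsto\omega y+\epsilon_t(\omega)$.

If $D$ is a pro-torus, then every class is toral, every $\Omega_t$ is trivial, and the index set is $\bigl((Y\otimes X^*(D))/W\bigr)^\Gamma$.
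\end{theorem}

The terms with $\Phi_\nu=\Phi$ account for the central classes.
The translation $\epsilon_t$ cannot be omitted, since it can change the number of orbits (Remark~\ref{r:E7}).
The bijection depends on the morphism, the rigid inner twist, and the $a$-data.
For non-toral classes the terms in Theorem~\ref{t:B} are given by a construction, and we do not express them through the root datum.

Over a number field, Theorem~\ref{t:real} recovers the classes with connected centralizer from their abelianizations and real localizations.
This extends \cite[Theorem~1.3]{Kan26}.
It applies to all of Kottwitz's global set $B(G)$, whose basic part is described in \cite{Kot14}.

Non-central classes have been studied before for particular gerbes.
The idea of reducing to basic classes of a centralizer comes from Kottwitz's classification of the local set $B(G)$ \cite{Kot85,Kot97}.
Hamacher and Kim \cite{HK21} study $B(G)$ over global function fields.
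The work closest to Theorem~\ref{t:C} is that of Dillery and Schwein \cite{DS24} on the rigid gerbe of a $p$-adic field.
They construct a Newton decomposition and an injective Kottwitz map for the classes that come from maximal $F$-tori, and they exhibit non-toral classes.
For the same gerbe and $G=\mathrm{GL}_n$, a classification is given in \cite{BMD26}.
Our computation of $\epsilon_t$ rests on the cocycles that Langlands and Shelstad \cite{LS87} attach to $a$-data.

Section~\ref{s:cohomology} sets up the formalism and states what we use about the rigid gerbes.
Theorem~\ref{t:A} is proved in Section~\ref{s:comparison}, and Theorems~\ref{t:B} and~\ref{t:C} in Section~\ref{s:formulas}.
Section~\ref{s:special} specializes the results to non-Archimedean fields and to number fields.

\section{Algebraic cohomology of a Galois gerbe}\label{s:cohomology}

\subsection{Galois gerbes and algebraic cocycles}\label{s:gerbes}

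As in \cite[Section~2]{Dil23}, we use \v Cech cochains for $\bar F/F$.
Let $R_n$ be the tensor product over $F$ of $n+1$ copies of $\bar F$, and set $C^n(H)\coloneqq H(R_n)$ for an affine $F$-group $H$.
Subscripts denote base change along the inclusion of the indicated factors.
Thus an object $\nu$ over $\bar F$ gives objects $\nu_1,\nu_2$ over $R_1$, and $b\in C^1(H)$ has differential
\[
\partial b\coloneqq b_{12}\,b_{23}\,b_{13}^{-1}\in C^2(H).
\]
We write $Z^n(H)$ and $H^n(F,H)$ for cocycles and cohomology.
For smooth $H$ of finite type, the latter is Galois cohomology.
In characteristic zero, $C^n(H)$ is the set of continuous maps $\Gamma^n\to H(\bar F)$, and one may read $\nu_1=\nu$, $\nu_2={}^\sigma\nu$, and $(\partial b)_{\sigma,\tau}=b_\sigma\,{}^\sigma b_\tau\,b_{\sigma\tau}^{-1}$ throughout.

A \emph{Galois gerbe} is a pair $\cE=(D,c)$, where $D$ is pro-algebraic of multiplicative type and $c\in Z^2(D)$.
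The character group $X^*(D)$ can be any discrete $\Gamma$-module.
A \emph{morphism} $(D',c')\to(D,c)$ is a pair $(\phi,h)\in\Hom_F(D',D)\times C^1(D)$ with $\phi(c')=c\,\partial h$.
Composition is given by $(\psi,k)\circ(\phi,h)=(\psi\phi,k\,\psi(h))$.

Let $G$ be a smooth affine $F$-group with reductive identity component.
An \emph{algebraic cocycle} of $\cE$ in $G$ is a pair $(b,\nu)$, with $b\in C^1(G)$ and $\nu\colon D_{\bar F}\to G_{\bar F}$ a homomorphism, such that
\begin{equation}\label{e:cocycle}
\inn(b)\circ\nu_2=\nu_1,\qquad\partial b=\nu_1(c).
\end{equation}
The set $H^1(\cE,G)$ consists of the orbits for the action $g\cdot(b,\nu)=(g_1bg_2^{-1},\inn(g)\circ\nu)$ of $G(\bar F)$.
If $\nu$ is central, then $\nu_1=\nu_2$, so $\nu$ is defined over $F$.
In characteristic zero these notions agree with those of \cite[Section~2]{Kan26}: a continuous section $s$ of an extension gives $c_{\sigma,\tau}=s_\sigma s_\tau s_{\sigma\tau}^{-1}$, and a cocycle $x$ gives $b_\sigma=x_{s_\sigma}$.

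\begin{lemma}\label{l:rings}
\begin{enumerate}
\item The group $R_n^\times$ is divisible.
\item If $M$ is a connected reductive $\bar F$-group, then $M_1(R_1)\to M_1^{\mathrm{ad}}(R_1)$ is surjective.
If $M$ is pinned, every isomorphism $M_2\to M_1$ over $R_1$ preserves the pinnings after composition with $\inn(m)$ for some $m\in M_1(R_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R_n$ is a filtered union of finite $\bar F$-algebras.
Hence its Picard group is trivial, and its units have roots of every order prime to the characteristic.
In characteristic $p$, every pure tensor is a $p$th power, so Frobenius is surjective on $R_n$.
This proves (1).
Since $Z(M)$ is a product of groups $\mathbb G_m$ and $\mu_k$, Kummer theory gives $H^1_{\mathrm{fppf}}(R_1,Z(M)_1)=0$, and the surjectivity in (2) follows.
Finally, an isomorphism of pinned reductive group schemes differs from a pinned isomorphism by a point of the adjoint group \cite[Expos\'e~XXIV, Section~1]{SGA3}.
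\end{proof}

We use twisting in the following form.
Let $M\subseteq G_{\bar F}$ be a closed subgroup and let $r\in C^1(G)$.
Suppose that $\inn(r)$ carries $M_2$ onto $M_1$ and that $\partial r$ centralizes $M_1$.
Then $\inn(r)$ is a descent datum and defines an $F$-form ${}_rM$ of $M$.
We have $C^n({}_rM)=M_1(R_n)$, with differential $\partial_rm=m_{12}\,(r_{12}m_{23}r_{12}^{-1})\,m_{13}^{-1}$ in degree one.
The map $m\mapsto mr$ on $C^1({}_rM)$ is $M(\bar F)$-equivariant and satisfies
\begin{equation}\label{e:twist}
\partial(mr)=\partial_rm\cdot\partial r.
\end{equation}

\subsection{Types and abelianization}\label{s:types}

For $\nu\colon D_{\bar F}\to G_{\bar F}$, let $C_\nu$ be the centralizer of $\nu$ and let $M_\nu\coloneqq C_\nu^\circ$.
The group $C_\nu$ is smooth and $M_\nu$ is reductive \cite[Propositions~A.8.10 and~A.8.12]{CGP15}.

A \emph{type} is a pair $t=(\nu,\,M_{\nu,1}(R_1)\,b)$, where $b\in C^1(G)$ satisfies
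\begin{equation}\label{e:type}
\inn(b)\circ\nu_2=\nu_1,\qquad\partial b\in M_{\nu,1}(R_2)\,\nu_1(c).
\end{equation}
These conditions depend only on the coset of $b$, because $\inn(b)$ carries $M_{\nu,2}$ onto $M_{\nu,1}$ and $\nu_1(c)$ centralizes $M_{\nu,1}$.
Every algebraic cocycle has a type, and $G(\bar F)$ acts on types by the same formula as on cocycles.
The stabilizer of $t$ lies between $M_\nu(\bar F)$ and $C_\nu(\bar F)$.
Let $\Omega_t$ be its quotient by $M_\nu(\bar F)$, which is a finite group.

For an algebraic cocycle $(b,\nu)$, set $J_b\coloneqq{}_bM_\nu$, and let $\rho\colon J_b^{\mathrm{sc}}\to J_b$ be the simply connected cover of the derived group.
We declare
\[
(b,\nu)\sim(\rho(h)b,\nu)\qquad\text{for }h\in Z^1(J_b^{\mathrm{sc}}).
\]
The right side is a cocycle by \eqref{e:twist}.
Since $J^{\mathrm{sc}}_{\rho(h)b}$ is the twist of $J_b^{\mathrm{sc}}$ by $h$, right multiplication by $h$ identifies their sets of cocycles.
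Hence $\sim$ is an equivalence relation.
It preserves types and is compatible with the action of $G(\bar F)$.
We denote the resulting quotient of $H^1(\cE,G)$ by $H^1_{\ab}(\cE,G)$.
On central classes this is the abelianization of \cite{Kal16,Kal18,Kan26}, which is modeled on \cite{Bor98}.

The fiber of $\ab$ through $[b,\nu]$ is the image of $H^1(F,J_b^{\mathrm{sc}})$.
By the theorems of Kneser, Bruhat--Tits, Harder, and Chernousov, this set is trivial unless $F$ is $\R$ or has a real place.
In all other cases $\ab$ is therefore bijective.

\subsection{The rigid gerbes}\label{s:rigid}

We write $\cE^{\rig}=(P,c^{\rig})$ for the gerbe of \cite{Kal16,Kal18} in characteristic zero and of \cite{Dil23,Dil21} in positive characteristic.
Let $\xi\in H^2(F,P)$ be its class, and set $U\coloneqq X^*(P)$.
Let $C(\Gamma,\Q/\Z)$ be the module of locally constant functions, with action by left translation.

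If $F$ is non-Archimedean, then $U=C(\Gamma,\Q/\Z)$.
If $F=\CC$, then $U=0$.
If $F=\R$, then $U$ consists of the functions whose two values have sum zero, and $\xi$ is the nonzero element of $H^2(\R,P)\simeq\Z/2\Z$.

If $F$ is global, the gerbe depends on a choice of lifts $\dot v$ of the places $v$, with decomposition groups $\Gamma_v$, such that $\bigcup_v\Gamma_v$ is dense in $\Gamma$.
Let $U_v$ be the module defined above for $F_v$.
Let $U_v'\subseteq C(\Gamma,\Q/\Z)$ be the module coinduced from $U_v$; it consists of the functions $h$ such that $h(\sigma\,\cdot)|_{\Gamma_v}\in U_v$ for all $\sigma\in\Gamma$.
Then
\begin{equation}\label{e:U}
U=\Bigl\{(h_v)\in\bigoplus_{v\in V}U_v'\Bigm|\sum_vh_v=0\Bigr\}.
\end{equation}
This is the direct limit of the modules of functions $f$ in \cite[Sections~2.4--2.5]{KT23} and \cite[Section~3]{Dil21}, written in the coordinates $h_v(\sigma)=f(\sigma,\sigma\dot v)$; compare \cite[Lemma~4.1]{Kan26}.
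The map $U\to U_v$, $h\mapsto h_v|_{\Gamma_v}$, defines a homomorphism from the local band to $P_{F_v}$.
It carries the local class $\xi_v$ to the localization of $\xi$ \cite[Sections~3.5--3.6]{Kal18}.
We need this last fact only at real places.

In all cases, the coordinates of $\phi\in\Hom_F(P,D)$ are defined by $\phi_v(\chi)\coloneqq(\phi^*\chi)_v(1)$.
They determine $\phi$ because $\phi^*$ is equivariant.

In the global definition of $\cY(\Lambda,\tilde\Lambda)$, the pair $(E,S)$ runs over a cofinal tower of admissible pairs \cite[Conditions~3.3.1]{Kal18}, with $S\subseteq V$ finite.
The set $S_E$ consists of the places of $E$ above $S$, and $\dot S_E\coloneqq\{\dot v|_E\mid v\in S\}$.
The subscript $0$ denotes families with sum zero, and $\tilde\Lambda[S_E,\dot S_E]_0$ consists of those $(y_x)\in\tilde\Lambda[S_E]_0$ with $y_x\in\Lambda$ for $x\notin\dot S_E$.
The transition maps are extensions by zero along lifts of places that respect the dotted places.
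The map $\red_v$ takes the component at $\dot v|_E$ modulo $\Lambda$.
In the local case it is reduction modulo $\Lambda$.

\begin{theorem}[Kaletha, Dillery]\label{t:known}
\begin{enumerate}
\item For every finite $F$-group $A$ of multiplicative type, the map $\Hom_F(P,A)\to H^2(F,A)$, $\phi\mapsto\phi_*\xi$, is surjective.
\item For a connected reductive $F$-group $M$ and a central $F$-subgroup $Z$, there is a bijection
\[
\kappa\colon H^1_{\ab}(\cE^{\rig},Z\to M)\isoto\cY(Z\to M),
\]
natural in $(Z\to M)$, such that $\red_v(\kappa[m,\lambda])=\lambda_v$ for all $v$.
\item If $M$ is a torus, then $\kappa$ is additive.
If moreover $Z=1$, it is inverse to the Tate--Nakayama isomorphism \cite{Tat66}, and in particular it commutes with localization.
\item Every element of $\cY(Z\to M)$ comes from $\cY(Z\to T')$ for some maximal $F$-torus $T'\subseteq M$.
\end{enumerate}
\end{theorem}

For (1), see \cite[Proposition~3.2]{Kal16}, \cite[Section~3.3]{Kal18}, \cite[Section~3]{Dil23}, and \cite[Section~3]{Dil21}.
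For (2)--(4) with $Z$ finite, see \cite[Theorems~4.8 and~4.11]{Kal16}, \cite[Theorems~3.7.3 and~3.8.1]{Kal18}, \cite[Sections~4--5]{Dil23}, and \cite[Section~4]{Dil21}.
In these references (4) is the first step in extending $\kappa$ from tori to reductive groups.
Since $U$ is torsion, every homomorphism $P\to Z$ has finite image.
The case of general $Z$ thus follows by a direct limit, as in \cite[Theorems~3.2 and~4.2]{Kan26}.

\begin{lemma}\label{l:additive}
Let $(m,\lambda)$ and $(e,\mu)$ be central cocycles of $\cE^{\rig}$ in $M$, and suppose that $e\in C^1(Z(M))$.
Then $\kappa[me,\lambda\mu]=\kappa[m,\lambda]+\kappa[e,\mu]$.
\end{lemma}

\begin{proof}
Multiplication by $(e,\mu)$ commutes with the action of $M(\bar F)$.
It also respects $\sim$, because $J_{me}=J_m$.
By Theorem~\ref{t:known}(2) and (4), we may therefore assume that $m\in C^1(T')$ for a maximal $F$-torus $T'$.
Since $Z(M)\subseteq T'$, the claim follows from Theorem~\ref{t:known}(3) and naturality.
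\end{proof}

\section{Comparison with the rigid gerbe}\label{s:comparison}

\subsection{Cochains and injective modules}

All Ext groups are taken in the category of discrete Galois modules.
Set $I^n\coloneqq(F_s\otimes_FR_n)^\times$, with $\Gamma$ acting on the first factor.
The \v Cech differentials make $I^\bullet$ a complex.
If $X=X^*(D)$, Galois descent gives an identification of complexes
\begin{equation}\label{e:cochains}
C^\bullet(D)=\Hom_\Gamma(X,I^\bullet).
\end{equation}
Since $R_n$ is an $\bar F$-algebra, we also have $D(R_n)=\Hom_\Z(X,R_n^\times)$.
This is exact in $X$ by Lemma~\ref{l:rings}(1), so each $I^n$ is injective.

In characteristic zero, $I^\bullet$ is the standard resolution of $\bar F^\times$ by coinduced modules.
In that case \eqref{e:cochains} gives $H^n(F,D)=\Ext^n_\Gamma(X,\bar F^\times)$, compatibly with localization, and we regard $\xi$ as an element of $\Ext^2_\Gamma(U,\bar F^\times)$.

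\begin{lemma}\label{l:ext}
If $F$ is $\R$ or a number field with a real place, then the Yoneda product
\[
\Ext^1_\Gamma(X,U)\longrightarrow\Ext^3_\Gamma(X,\bar F^\times),\qquad\eta\longmapsto\xi\cdot\eta,
\]
is injective for every $X$.
For all other $F$, the module $U$ is injective.
\end{lemma}

\begin{proof}
A direct sum of copies of $C(\Gamma,\Q/\Z)$ is coinduced from a divisible group, hence injective.
If $F$ is global, fix a finite place $v_0$.
By \eqref{e:U}, forgetting $h_{v_0}$ gives
\begin{equation}\label{e:Usplit}
U\simeq\bigoplus_{v\ne v_0\text{ finite}}C(\Gamma,\Q/\Z)\ \oplus\bigoplus_{v\text{ real}}U_v'.
\end{equation}
Together with the description of $U$ for local fields, this proves the last assertion.

Let $F=\R$.
Complex conjugation acts on $U\simeq\Q/\Z$ by $-1$, so there is an equivariant embedding $\iota\colon U\to\CC^\times$ onto the roots of unity.
It has an equivariant retraction.
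Indeed, $\CC^\times$ is the product of $\R_{>0}$ and the unit circle, the divisible group $\iota(U)$ is a direct factor of the circle, and conjugation acts on the circle by inversion.

For a divisible module $A$ we have $\Ext^i_\Gamma(X,A)=H^i(\Gamma,\Hom(X,A))$, and Yoneda products correspond to cup products up to sign.
The module $\Hom(U,\CC^\times)=\widehat\Z\,\iota$ has trivial action.
Hence $\xi=\gamma\cup\iota$, where $\gamma$ generates $H^2(\Gamma,\Z)$, and $\xi\cdot\eta=\pm\gamma\cup\iota_*\eta$.
The map $\iota_*$ is injective, and cup product with $\gamma$ is the periodicity isomorphism.
This proves the lemma for $\R$.

Let $F$ be a number field.
By \eqref{e:Usplit} and Shapiro's lemma, restriction and the maps $U\to U_v$ give an isomorphism
\[
\Ext^1_\Gamma(X,U)\isoto\bigoplus_{v\text{ real}}\Ext^1_{\Gamma_v}(X,U_v),\qquad\eta\longmapsto(\eta_v).
\]
The localization of $\xi\cdot\eta$ at $v$ is $\xi_v\cdot\eta_v$.
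If $\xi\cdot\eta=0$, the real case shows that every $\eta_v$ vanishes.
\end{proof}

\subsection{Projectivity of the rigid gerbe}

\begin{theorem}\label{t:projective}
For every Galois gerbe $\cE$ there is a morphism $\cE^{\rig}\to\cE$.
If $\cE\to\cE'$ is a morphism with faithfully flat band map, then every morphism $\cE^{\rig}\to\cE'$ factors through it.
\end{theorem}

\begin{proof}
Let $L\coloneqq\ker[I^2\to I^3]$.
By \eqref{e:cochains}, a gerbe with character group $X$ is an equivariant map $c\colon X\to L$.
Consider
\[
\pi\colon U\oplus I^1\longrightarrow L,\qquad(u,h)\longmapsto c^{\rig}(u)\,(\partial h)^{-1},
\]
and let $K$ be its kernel.
A morphism from $\cE^{\rig}$ to the gerbe $c$ is the same as a lift of $c$ through $\pi$.

We first show that lifts exist when $X$ is finitely generated, as in \cite[Proposition~2.3]{Kan26}.
Choose $m\ge1$ such that $mX$ is torsion-free.
The image of $[c]$ in the second cohomology of the torus $D/D[m]$ is killed by some $n\ge1$.
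The projection $D/D[m]\to D/D[mn]$ is isomorphic to multiplication by $n$ on this torus, so the image of $[c]$ in $H^2(F,D/D[mn])$ vanishes.
Since \eqref{e:cochains} is exact in $X$, the class $[c]$ comes from the finite group $D[mn]$.
Theorem~\ref{t:known}(1) now provides the lift.

Every element of $L$ lies in a finitely generated submodule, so $\pi$ is surjective.
Since $I^1$ is injective, we obtain for every $X$ an exact sequence
\[
\Hom_\Gamma(X,U\oplus I^1)\to\Hom_\Gamma(X,L)\to\Ext^1_\Gamma(X,K)\to\Ext^1_\Gamma(X,U)\xrightarrow{c^{\rig}_*}\Ext^1_\Gamma(X,L).
\]
The last map is injective by Lemma~\ref{l:ext}.
This is clear if $U$ is injective.
Otherwise $F$ has characteristic zero, and $\xi\cdot\eta$ is, up to sign, the product of $c^{\rig}_*\eta$ with the class of the exact sequence $0\to\bar F^\times\to I^0\to I^1\to L\to0$.
For finitely generated $X$ the first map is surjective.
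Hence $\Ext^1_\Gamma(X,K)=0$ for all finitely generated $X$.

Baer's argument now shows that $K$ is injective.
Given a map to $K$ from a submodule of some module $X$, Zorn's lemma gives a maximal extension, with domain $X_0$.
If $X_0\ne X$, let $X_1$ be generated by $X_0$ and one more element.
That element has a finite orbit, so $X_1/X_0$ is finitely generated and $\Ext^1_\Gamma(X_1/X_0,K)=0$.
The map then extends to $X_1$, a contradiction.

Thus $\Ext^1_\Gamma(X,K)=0$ for all $X$, and every $c$ lifts.
This proves the first assertion.

For the second, replace $\cE'$ by an isomorphic gerbe so that it is given by the restriction of $c$ to a submodule $X'\subseteq X$, and the morphism by the inclusion.
Let $\ell'$ be the given lift of $c|_{X'}$, and let $\ell$ be any lift of $c$.
Extend $\ell'-\ell|_{X'}\colon X'\to K$ to $X$ and add the extension to $\ell$.
The result is a lift of $c$ that restricts to $\ell'$.
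\end{proof}

A morphism $(\phi,h)\colon\cE^{\rig}\to\cE$ gives an isomorphism $(\mathrm{id},h)\colon(D,\phi(c^{\rig}))\to\cE$.
From now on we fix such a morphism and use this isomorphism to assume that
\begin{equation}\label{e:normalize}
c=\phi(c^{\rig}).
\end{equation}

\begin{corollary}\label{c:central}
For every Galois gerbe $\cE$, every connected reductive $G$, and every central $Z$, there is a bijection \eqref{e:central}, natural in $(Z\to G)$.
\end{corollary}

\begin{proof}
Let $\nu\in\Hom_F(D,Z)$.
By \eqref{e:normalize}, the pair $(b,\nu)$ is a cocycle of $\cE$ if and only if $(b,\nu\circ\phi)$ is a cocycle of $\cE^{\rig}$.
The action of $G(\bar F)$ and the relation $\sim$ are the same on both sides.
Apply Theorem~\ref{t:known}(2).
\end{proof}

In characteristic zero this is the map of \cite[Theorems~3.4 and~4.4]{Kan26}, so it is an isomorphism for the group structure constructed there.

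\section{Formulas for non-central classes}\label{s:formulas}

\subsection{Classes of a given type}\label{s:general}

In this subsection $G$ may be disconnected.
Fix a type $t=(\nu,M_1(R_1)b)$, where $M\coloneqq M_\nu$.
A \emph{frame} of $t$ consists of an element $r\in M_1(R_1)b$ for which $M_t\coloneqq{}_rM$ is defined and quasi-split, and a homomorphism $\lambda\in\Hom_F(P,Z(M_t))$, such that
\begin{equation}\label{e:frame}
\nu_1(c)=\lambda(c^{\rig})\,\partial r.
\end{equation}
The next proof uses a pinning to pass to the center, as in the theory of nonabelian $H^2$; see \cite{Bor93}.

\begin{lemma}\label{l:frame}
Every type has a frame.
\end{lemma}

\begin{proof}
Fix a pinning of $M$.
By Lemma~\ref{l:rings}(2), there is $r\in M_1(R_1)b$ such that $\inn(r)\colon M_2\to M_1$ preserves the pinnings.
By \eqref{e:type}, the element $k\coloneqq\nu_1(c)(\partial r)^{-1}$ lies in $M_1(R_2)$.
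It preserves the pinning, so it is central in $M_1$.
Hence $\partial r$ centralizes $M_1$ and ${}_rM$ is defined.
The pinning descends, so ${}_rM$ is quasi-split.

Both $x=\partial r$ and $x=\nu_1(c)$ satisfy
\[
(r_{12}\,x_{234}\,r_{12}^{-1})\,x_{124}=x_{123}\,x_{134}.
\]
For $\partial r$ this follows by expanding $r_{12}r_{23}r_{34}$ in two ways.
For $\nu_1(c)$ it follows from \eqref{e:type} and the cocycle identity for $c$.
All terms lie in the commutative group generated by $Z(M_1)(R_3)$ and $\nu_1(D(R_3))$.
Hence $k$ satisfies the same identity, that is, $k\in Z^2(Z({}_rM))$.

By Theorem~\ref{t:projective}, we have $k=\lambda(c^{\rig})\,\partial_rh$ for some $\lambda\in\Hom_F(P,Z({}_rM))$ and $h\in C^1(Z({}_rM))$.
Since ${}_{hr}M={}_rM$, formula \eqref{e:twist} shows that $(hr,\lambda)$ is a frame.
\end{proof}

Fix a frame $(r,\lambda)$ and a $\Gamma$-stable pinning of $M_t$.
Each $\omega\in\Omega_t$ has a representative $g$ that preserves the pinning, and $g$ is unique up to $Z(M)(\bar F)$.
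Set
\begin{equation}\label{e:theta}
\theta_\omega\coloneqq\inn(g)|_M,\qquad e\coloneqq g_1\,r\,g_2^{-1}\,r^{-1}.
\end{equation}
Since $g$ stabilizes $t$, we have $e\in M_1(R_1)$.
As $e$ preserves the pinning, it is central in $M_1$.
This says that $\theta_\omega$ commutes with the descent datum, so it is an $F$-automorphism of $M_t$.

We have $\partial(er)=g_1(\partial r)g_1^{-1}$, and $g$ centralizes $\nu$.
Hence \eqref{e:twist} and \eqref{e:frame} give $\partial_re=\mu(c^{\rig})$, where $\mu\coloneqq\lambda\,(\theta_\omega\circ\lambda)^{-1}$.
Thus $(e,\mu)$ is a cocycle of $\cE^{\rig}$ in $M_t$, and we set
\[
\tau(\omega)\coloneqq\kappa[e,\mu]\in\cY(Z(M_t)\to M_t).
\]
Another choice of $g$ changes $e$ by a coboundary.

\begin{theorem}\label{t:general}
The rule $y\mapsto\theta_{\omega,*}\,y+\tau(\omega)$ defines an action of $\Omega_t$ on $\cY(Z(M_t)\to M_t)_\lambda$.
The map $\ab[mr,\nu]\mapsto\kappa[m,\lambda]$ is a bijection from the set of classes in $H^1_{\ab}(\cE,G)$ whose type is conjugate to $t$ onto the set of orbits.
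\end{theorem}

\begin{proof}
A cocycle of type $t$ has the form $(mr,\nu)$ with $m\in C^1(M_t)$.
By \eqref{e:twist} and \eqref{e:frame}, such a pair satisfies \eqref{e:cocycle} if and only if $\partial_rm=\lambda(c^{\rig})$.
Thus $(m,\lambda)\mapsto(mr,\nu)$ is a bijection from the cocycles of $\cE^{\rig}$ in $M_t$ with band map $\lambda$ onto the cocycles of type $t$.
It is $M(\bar F)$-equivariant, and it matches the relations $\sim$ because $J_{mr}={}_m(M_t)$.
By Theorem~\ref{t:known}(2), the cocycles of type $t$ modulo $M(\bar F)$ and $\sim$ are therefore parametrized by $\cY(Z(M_t)\to M_t)_\lambda$.

Every class whose type is conjugate to $t$ has a representative of type $t$.
Two such representatives have the same image in $H^1_{\ab}(\cE,G)$ if and only if some $g\in G(\bar F)$ carries one to a cocycle equivalent to the other.
Since $\sim$ preserves types, such a $g$ stabilizes $t$.
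It remains to compute the induced action of $\Omega_t$.
For $g$ as in \eqref{e:theta} we have
\[
g_1\,mr\,g_2^{-1}=\theta_\omega(m)\,e\,r.
\]
By Lemma~\ref{l:additive} and the naturality of $\kappa$,
\[
\kappa[\theta_\omega(m)e,\lambda]
=\kappa[\theta_\omega(m),\theta_\omega\circ\lambda]+\kappa[e,\mu]
=\theta_{\omega,*}\,\kappa[m,\lambda]+\tau(\omega).\qedhere
\]
\end{proof}

Taking the union over the conjugacy classes of types gives Theorem~\ref{t:B}.

\subsection{Toral types and Newton data}

From now on $G$ is connected.
Identify $G_{\bar F}$ with $G^*_{\bar F}$ by an inner twisting.
By Lemma~\ref{l:rings}(2), we have $G={}_zG^*$ for some $z\in C^1(G^*)$ with $\partial z\in Z^2(Z(G^*))$.
By Theorem~\ref{t:projective}, we may multiply $z$ by a central cochain so that
\[
\partial z=\zeta(c^{\rig}),\qquad\zeta\in\Hom_F(P,Z(G^*)).
\]
This is the rigid inner twist of the introduction.
Subscripts, Galois actions, and $\partial$ will now refer to $G^*$.
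For $b\in C^1(G)$ put $b^*\coloneqq bz$.
By \eqref{e:twist}, the conditions \eqref{e:type} become
\begin{equation}\label{e:typestar}
\inn(b^*)\circ\nu_2=\nu_1,\qquad\partial b^*\in M_{\nu,1}(R_2)\,\nu_1(c)\,\zeta(c^{\rig}),
\end{equation}
and $g\in G(\bar F)$ acts by $b^*\mapsto g_1b^*g_2^{-1}$.
The equation of a frame becomes
\begin{equation}\label{e:framestar}
\nu_1(c)\,\zeta(c^{\rig})=\lambda(c^{\rig})\,\partial r^*.
\end{equation}

\begin{lemma}\label{l:data}
The conjugacy classes of types with toral $\nu$ correspond bijectively to the isomorphism classes of Newton data.
The type attached to $(\nu,w)$ is represented by any $b$ such that $b^*$ normalizes $T$ and lifts $w$.
Under this correspondence the two definitions of $\Omega_t$ agree.
\end{lemma}

\begin{proof}
After conjugation we may assume that $\nu$ factors through $T$.
Then $M_\nu$ has root system $\Phi_\nu$, and $B_\nu\coloneqq B\cap M_\nu$ is the Borel subgroup with roots $\Phi_\nu^+$.
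By Lemma~\ref{l:rings}(2), we can choose $b^*$ in its coset so that it carries $(B_\nu,T)_2$ to $(B_\nu,T)_1$.
This determines $b^*$ up to $T(R_1)$, because the normalizer of a Borel pair in $M_\nu$ is its torus.

The element $b^*$ normalizes $T$.
Since the Weyl group scheme is \'etale, the image of $b^*$ in it is a locally constant map $w\colon\Gamma\to W$.
Conversely, every such map lifts to the normalizer of $T$, uniquely up to $T(R_1)$.
By the rigidity of groups of multiplicative type, the first condition in \eqref{e:typestar} says that each $w_\sigma\sigma$ fixes $\nu$.
The condition on Borel pairs says that each $w_\sigma\sigma$ preserves $\Phi_\nu^+$.
Finally, $\partial b^*$ normalizes $(B_\nu,T)_1$, and $\nu_1(c)\zeta(c^{\rig})\in T(R_2)$.
So the second condition in \eqref{e:typestar} holds if and only if $\partial b^*\in T(R_2)$, that is, if and only if $w$ is a cocycle.
Thus the types with $\nu$ factoring through $T$ correspond to the Newton data.

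Suppose that $g$ carries one such type $t$ to another one $t'$.
The coset $gM_\nu(\bar F)$ contains an element carrying $(B_\nu,T)$ to $(B_{\nu'},T)$, unique up to $T(\bar F)$.
Its image in $W$ is an isomorphism of Newton data.
Conversely, any lift of an isomorphism carries $t$ to $t'$.
These constructions are mutually inverse and compatible with composition.
\end{proof}

\subsection{An explicit frame}

Extend $(B,T)$ to a $\Gamma$-stable pinning of $G^*$, and let $\dot\omega\in G^*(F_s)$ be the Tits lift of $\omega\in W$.
The map $\omega\mapsto\dot\omega$ is $\Gamma$-equivariant.
By \cite[Lemma~2.1.A]{LS87}, the product $\dot\omega\dot\omega'$ is the Tits lift of $\omega\omega'$ multiplied on the left by
\begin{equation}\label{e:tits}
\prod_{\alpha>0,\ \omega^{-1}\alpha<0,\ (\omega\omega')^{-1}\alpha>0}\alpha^\vee(-1).
\end{equation}
This is an identity in the Chevalley group over $\Z$, so it holds in every characteristic.

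Consider the functions $a\colon\Phi\to F_s^\times$ with $a_{-\alpha}=-a_\alpha$.
The group $W\rtimes\Gamma$ acts on them by $(\omega a)_\alpha=a_{\omega^{-1}\alpha}$ and $({}^\sigma a)_\alpha=\sigma(a_{\sigma^{-1}\alpha})$.
Set
\[
n(\omega,a)\coloneqq\prod_{\alpha>0,\ \omega^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot\dot\omega.
\]
The following is a form of \cite[Lemma~2.2.A]{LS87} in which $a$ is allowed to vary.

\begin{lemma}\label{l:tits}
We have ${}^\sigma n(\omega,a)=n({}^\sigma\omega,{}^\sigma a)$ and $n(\omega,a)\,n(\omega',\omega^{-1}a)=n(\omega\omega',a)$.
\end{lemma}

\begin{proof}
The first identity holds because $\Gamma$ preserves the pinning.
For the second, label a root $\alpha$ by the signs of $\alpha$, $\omega^{-1}\alpha$, and $(\omega\omega')^{-1}\alpha$.
The left side is $\dot\omega\dot\omega'$ multiplied on the left by the factors $\alpha^\vee(a_\alpha)$ with labels $(+,-,\pm)$ and $(\pm,+,-)$.
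The labels $(+,-,-)$ and $(+,+,-)$ give the factors of $n(\omega\omega',a)$.
The labels $(+,-,+)$ and $(-,+,-)$ are exchanged by $\alpha\mapsto-\alpha$, and each such pair contributes $\alpha^\vee(a_\alpha/a_{-\alpha})=\alpha^\vee(-1)$.
These contributions cancel \eqref{e:tits}.
\end{proof}

Fix a Newton datum $t=(\nu,w)$, and let $T_t$ be the $F$-torus with cocharacter lattice $Y$ and action $\sigma\mapsto\sigma_t$.
Choose $a$-data for $t$, that is, a function $a$ as above with $w_\sigma\,{}^\sigma a=a$ for all $\sigma$.
To construct one, pick a root $\alpha$ in each orbit of $\Gamma\times\{\pm1\}$ and an element $a_\alpha\in F_\alpha^\times$, of trace zero over $F_{\pm\alpha}$ if $\alpha$ is symmetric.
By Lemma~\ref{l:tits},
\[
n_\sigma\coloneqq n(w_\sigma,a)
\]
is a Galois cocycle that lifts $w$.
We view it as an element $n\in Z^1(G^*)$.

\begin{lemma}\label{l:explicit}
The element $r\coloneqq nz^{-1}$ and the homomorphism $\lambda\coloneqq(\nu\circ\phi)\,\zeta$ form a frame of $t$, and $T_t$ is a maximal torus of $M_t$.
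For a suitable pinning of $M_t$ and all $\omega\in\Omega_t$, the automorphism $\theta_\omega$ acts on $T_t$ by $\omega$, and $\tau(\omega)$ is the image of $\kappa[e]$, where $e\in Z^1(T_t)$ is given by
\begin{equation}\label{e:e}
e_\sigma=\prod_{\alpha>0,\ \sigma_t^{-1}\alpha<0}\alpha^\vee(q_\alpha),\qquad q_\alpha\coloneqq a_{\omega^{-1}\alpha}/a_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
The element $r$ represents $t$ by Lemma~\ref{l:data}.
The form $M_t$ is defined by the Galois action $\inn(n_\sigma)\circ\sigma$.
This action preserves $(B_\nu,T)$ and induces $\sigma_t$ on $T$, so $M_t$ is quasi-split and contains $T_t$.
Both $\nu$ and $\zeta$ are $F$-homomorphisms to $Z(M_t)$.
Since $\partial n=1$, equation \eqref{e:framestar} follows from \eqref{e:normalize}.

Choose a $\Gamma$-stable pinning of $M_t$ with Borel pair $(B_\nu,T)$.
Let $\omega\in\Omega_t$ and put $g\coloneqq n(\omega,\omega a)$.
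We have $\omega w_\sigma=w_\sigma\,{}^\sigma\omega$, and hence $w_\sigma^{-1}\omega a={}^\sigma(\omega a)$.
Lemma~\ref{l:tits} gives
\[
g\,n_\sigma=n(\omega w_\sigma,\omega a)=n(w_\sigma,\omega a)\,n({}^\sigma\omega,{}^\sigma(\omega a))=n(w_\sigma,\omega a)\,{}^\sigma g.
\]
Therefore $g\,n_\sigma\,{}^\sigma g^{-1}n_\sigma^{-1}=n(w_\sigma,\omega a)\,n(w_\sigma,a)^{-1}=e_\sigma$.

The element $g$ represents $\omega$ and preserves $(B_\nu,T)$.
So $sg$ preserves the pinning for some $s\in T(\bar F)$.
The cochain attached to $sg$ by \eqref{e:theta} differs from $e$ by a coboundary in $T_t$.
Since $\omega$ fixes $\nu$ and $\zeta$, we have $\mu=1$.
The assertion now follows from the naturality of $\kappa$ for $T_t\subseteq M_t$.
\end{proof}

The next computation parallels the treatment of a change of $a$-data in \cite[Sections~2.3 and~3.2]{LS87}.

\begin{lemma}\label{l:epsilon}
For this frame and pinning, $\tau(\omega)$ is the element $\epsilon_t(\omega)$ of \eqref{e:epsilon}.
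\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Phi$ through $\sigma_t$, and define a torus $H$ by the exact sequence
\[
1\longrightarrow H\longrightarrow\mathbb G_m^{\Phi}\longrightarrow\mathbb G_m^{\Phi/\pm1}\longrightarrow1,\qquad(s_\alpha)\longmapsto(s_\alpha s_{-\alpha}),
\]
in which the last two terms are induced tori.
The lattice $X_*(H)$ is generated by elements $[\alpha]$, $\alpha\in\Phi$, subject to $[-\alpha]=-[\alpha]$.
The map $[\alpha]\mapsto\alpha^\vee$ defines an $F$-homomorphism $j\colon H\to T_t$, with $j(s)=\prod_{\alpha>0}\alpha^\vee(s_\alpha)$.

Both $a$ and $\omega a$ are $a$-data for $t$, so $q=(q_\alpha)$ is an $F$-point of $\mathbb G_m^{\Phi/\pm1}$.
Lift it to $\tilde q$, with $\tilde q_\alpha=q_\alpha$ for $\alpha>0$ and $\tilde q_\alpha=1$ for $\alpha<0$.
The $\alpha$-component of ${}^\sigma\tilde q$ is $q_\alpha$ if $\sigma_t^{-1}\alpha>0$, and is $1$ otherwise.
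Hence $e_\sigma=j(\tilde q\cdot{}^\sigma\tilde q^{-1})$.
Thus $[e]=-j_*\delta(q)$, where $\delta$ is the connecting map.

The exact sequence is a product over the orbits of $\Gamma\times\{\pm1\}$ in $\Phi$.
The factor for an orbit of non-symmetric roots is split and contributes nothing.
For a symmetric root $\alpha$, the factor $H_\alpha$ of $H$ is the restriction of scalars of the norm one torus of $F_\alpha/F_{\pm\alpha}$.
The corresponding component of $\delta(q)$ is the class of $q_\alpha$ in
\[
H^1(F,H_\alpha)=F_{\pm\alpha}^\times/N F_\alpha^\times.
\]
This group is killed by $2$, so the sign is irrelevant.
It remains to show that $j_*\kappa(q_\alpha)=\{\alpha,q_\alpha\}$.
The lattice $Y_\alpha\coloneqq X_*(H_\alpha)$ is induced from the sign module $\Z[\alpha]$ of $\Gal(F_s/F_{\pm\alpha})$.

If $F$ is local, then $\cY(1\to H_\alpha)=(Y_\alpha)_\Gamma$ has order two and is generated by $[\alpha]$.
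The claim follows because $\kappa$ is an isomorphism.

Let $F$ be global, and put $\eta\coloneqq\sum_i(-1)^i[\alpha][\tilde x_i]$, with the places $x_i$ attached to $q_\alpha$ as in the introduction.
Their number is even by the reciprocity law, so $\eta$ has sum zero.
No $x_i$ splits in $F_\alpha$, so some element of $\Gal(E/F_{\pm\alpha})$ fixes $\tilde x_i$ and negates $[\alpha]$.
Hence $\eta$ has norm zero and defines an element of $\cY(1\to H_\alpha)$.

The torus $(H_\alpha)_{F_v}$ is a product indexed by the places $x$ of $F_{\pm\alpha}$ above $v$.
Accordingly, the target $\widehat H^{-1}(\Gal(E/F),Y_\alpha[S_E])$ of localization is a direct sum over the places $x$ above $S$.
By Shapiro's lemma, the summand at $x$ is zero if $x$ splits in $F_\alpha$.
Otherwise it has order two and is generated by $[\alpha][\tilde x]$, for any $\tilde x$ above $x$.
By Theorem~\ref{t:known}(3), the class $\kappa^{-1}(\eta)\in F_{\pm\alpha}^\times/NF_\alpha^\times$ is thus locally nontrivial exactly at $x_1,\dots,x_{2k}$.
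It equals the class of $q_\alpha$ by the Hasse norm theorem.
This also shows that $\{\alpha,q_\alpha\}$ does not depend on the ordering of the $x_i$ or on their lifts.
\end{proof}

\begin{theorem}\label{t:toral}
For each isomorphism class of Newton data choose a representative $t=(\nu,w)$ and $a$-data, and form the cocycle $n$.
Then the maps
\[
\ab[m\,n\,z^{-1},\nu]\longmapsto\kappa[m,(\nu\circ\phi)\zeta],\qquad m\in C^1(M_t),
\]
define the bijection \eqref{e:main}.
If $D$ is a pro-torus, then every class is toral, every $\Omega_t$ is trivial, and $t\mapsto W\nu$ identifies the index set with $\bigl((Y\otimes X^*(D))/W\bigr)^\Gamma$.
\end{theorem}

\begin{proof}
The group $M_t$ has maximal torus $T_t$ and root system $\Phi_\nu$, so $\pi_1(M_t)=\Lambda_t$.
The torus $T_t/Z(M_t)[k]$ has character lattice $\Z\Phi_\nu+kX^*(T)$.
Dualizing and passing to the limit over $k$ gives $\tilde\pi_1(M_t,Z(M_t))=\tilde\Lambda_t$.
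The coordinates of $\lambda=(\nu\circ\phi)\zeta$ in $\Hom(X^*(T),\Q/\Z)=Y\otimes\Q/\Z$ are $\phi_v\circ\nu^*+\zeta_v$.
The first assertion now follows from Theorem~\ref{t:general} and Lemmas~\ref{l:data}, \ref{l:explicit}, and~\ref{l:epsilon}.

If $D$ is a pro-torus, then the image of $\nu$ is a torus, and $\Hom(D_{\bar F},T_{\bar F})=Y\otimes X^*(D)$.
The centralizer of a torus is connected.
So the stabilizer of $\nu$ in $W$ is the Weyl group of $\Phi_\nu$, which acts simply transitively on the positive systems of $\Phi_\nu$.
Hence for $\nu'\in W\nu$ there is exactly one $\omega\in W$ with $\omega\nu=\nu'$ and $\omega\Phi_\nu^+=\Phi_{\nu'}^+$.
If $W\nu$ is $\Gamma$-stable, this gives a unique $w_\sigma$ carrying $({}^\sigma\nu,\sigma\Phi_\nu^+)$ to $(\nu,\Phi_\nu^+)$.
Uniqueness shows that $w$ is a continuous cocycle, and that there is exactly one isomorphism between any two Newton data with the same orbit $W\nu$.
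\end{proof}

\section{Formulas over local fields and number fields}\label{s:special}

\subsection{Specialization to non-Archimedean fields}

Let $F$ be a non-Archimedean local field, and let $v$ be the unique element of $V$.

\begin{corollary}
A Newton datum $t=(\nu,w)$ occurs in $H^1(\cE,G)$ if and only if $\phi_v\circ\nu^*+\zeta_v$ has a lift to $Y\otimes\Q$ whose average under the elements $\sigma_t$ lies in $\Q\Phi_\nu^\vee$.
In that case the classes of type $t$ are the orbits of $\Omega_t$ on a torsor under $(\Lambda_t)_{\Gamma,\mathrm{tors}}$.
\end{corollary}

\begin{proof}
The roots in $\Phi_\nu$ are trivial on $\nu$ and on $\zeta$, so every lift defines an element of $\tilde\Lambda_t$.
For $E\subseteq E'$ we have $N_{E'/F}=[E':E]N_{E/F}$, and the degrees $[E':E]$ become arbitrarily divisible.
Hence an element of $\tilde\Lambda_t$ is killed by some norm if and only if its average in $\Lambda_t\otimes\Q$ vanishes.
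In particular, the kernel of $\red_v$ is $(\Lambda_t)_{\Gamma,\mathrm{tors}}$.
Since $\ab$ is bijective, Theorem~\ref{t:toral} gives both assertions.
\end{proof}

\begin{remark}\label{r:E7}
Let $G$ be split and simply connected of type $E_7$.
Take $D=T[2]$ and $c=1$, so that $\phi$ and $\zeta$ can be taken trivial, and let $\nu$ be the inclusion.
No root is divisible by $2$ in $X^*(T)$, so $\Phi_\nu$ is empty.
The stabilizer of $\nu$ in $W$ is the kernel of the action on $Y/2Y$, which is $\{\pm1\}$.
Let $w\colon\Gamma\to\{\pm1\}$ be the character of a separable quadratic extension $F'/F$.

The corresponding term of \eqref{e:main} is the quotient of $Y/2Y$ by $\Omega_t=\{\pm1\}$, and the linear part of the action is trivial.
Every root is symmetric, and $a_{-\alpha}/a_\alpha=-1$.
If $-1$ is a norm from $F'$, then $\epsilon_t(-1)=0$ and there are $128$ classes of type $t$.
Otherwise $\epsilon_t(-1)$ is the sum of the positive coroots.
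Its coefficients on the simple coroots are $34,49,66,96,75,52,27$, so it is nonzero in $Y/2Y$ and there are $64$ classes.
\end{remark}

\subsection{Recovery at the real places}

Let $F$ be a number field, and let $\cE_v$ be the base change of $\cE$ to $F_v$.
A superscript $\circ$ denotes the subset of classes for which $C_\nu$ is connected.
It contains the central classes, and it is the whole set if $D$ is a pro-torus.
The proof of \cite[Theorem~4.6]{Kan26} extends to this subset.

\begin{theorem}\label{t:real}
The following square is Cartesian:
\[
\begin{tikzcd}
H^1(\cE,G)^\circ\arrow[r,"\ab"]\arrow[d]&H^1_{\ab}(\cE,G)^\circ\arrow[d]\\
\displaystyle\prod_{v\text{ real}}H^1(\cE_v,G)^\circ\arrow[r,"\ab"]&\displaystyle\prod_{v\text{ real}}H^1_{\ab}(\cE_v,G)^\circ.
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Let $(b,\nu)$ be a cocycle with $C_\nu$ connected.
By \eqref{e:cocycle} and \eqref{e:twist}, the cocycles with Newton homomorphism $\nu$ are the pairs $(hb,\nu)$ with $h\in Z^1(J_b)$.
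An element of $G(\bar F)$ that carries one of them to another lies in $C_\nu(\bar F)=J_b(\bar F)$.
Thus $h\mapsto(hb,\nu)$ embeds $H^1(F,J_b)$ in $H^1(\cE,G)$.
It identifies the image of $H^1(F,J_b^{\mathrm{sc}})\to H^1(F,J_b)$ with the fiber of $\ab$ through $[b,\nu]$.
The same holds over each $F_v$, compatibly with localization.

For any connected reductive $F$-group $J$, localization is a bijection from the image of $H^1(F,J^{\mathrm{sc}})\to H^1(F,J)$ onto the product of the corresponding images at the real places; see \cite[Lemma~4.5]{Kan26}, where this is deduced from \cite{BK23}.
Hence the vertical maps induce bijections on the fibers of the horizontal maps.
\end{proof}

\subsection{Specialization to Kottwitz's global gerbe}

Let $F$ be a number field, and let $\cE^{\mathrm{iso}}$ be Kottwitz's gerbe.
Its band is the pro-torus with character group $X^{\mathrm{iso}}=\varinjlim_E\Z[V_E]_0$, where $V_E$ is the set of places of $E$.
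Theorems~\ref{t:toral} and~\ref{t:real} therefore apply to the whole of $B(G)=H^1(\cE^{\mathrm{iso}},G)$, for every connected reductive $G$.
For quasi-split $G$, the formula can be written without reference to $\phi$.

For a Newton datum $t=(\nu,w)$ and large $E$, set $A_t\coloneqq(\Lambda_t[V_E]_0)_{\Gal(E/F)}$.
Let $N^\diamond\colon A_t\to\Lambda_t\otimes X^{\mathrm{iso}}$ be induced by $N_{E/F}$, and let $\bar\nu$ be the image of $\nu$ in $\Lambda_t\otimes X^{\mathrm{iso}}$.

\begin{corollary}
If $G$ is quasi-split, there is a bijection
\[
H^1_{\ab}(\cE^{\mathrm{iso}},G)\isoto\coprod_{W\nu\,\in\,((Y\otimes X^{\mathrm{iso}})/W)^\Gamma}\{y\in A_t\mid N^\diamond y=\bar\nu\}.
\]
In particular, $W\nu$ is the Newton point of an element of $B(G)$ if and only if $\bar\nu\in N^\diamond(A_t)$.
\end{corollary}

\begin{proof}
Take $z=1$ and $\zeta=1$.
The term of \eqref{e:main} indexed by $t$ is $\cY(Z(M_t)\to M_t)_{\nu\circ\phi}$.
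By Corollary~\ref{c:central}, this is the fiber over $\nu$ of $H^1_{\ab}(\cE^{\mathrm{iso}},Z(M_t)\to M_t)$.
By \cite[Proposition~4.12]{Kan26}, that fiber is $\{y\in A_t\mid N^\diamond y=\bar\nu\}$.
\end{proof}

\end{document}
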